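\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}{Corollary}[thmintro]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
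\newcommand{\fn}{\mathfrak{n}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ke}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}

\title[$dd^c$-type obstructions and filiform nilmanifolds]{Sharp $dd^c$-type obstructions, and complex structures on filiform nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stelzig and Wilson showed that a $dd^c$-type condition in low degrees bounds the part of the cohomology of a compact complex manifold that is produced from low degrees by higher operations. We replace their inequality by a sharp one, valid under weaker hypotheses, which counts each class with the order of the operation producing it. In degree one we remove their hypothesis on the fundamental class. We then show that their obstruction for the standard filiform nilmanifolds does not extend to all complex structures: in every even dimension at least six these manifolds are complex, although they have no left-invariant complex structure. More generally, every oriented affine $T^{2r}$-bundle over a closed oriented surface is a complex manifold when $r\geq2$. Finally, we determine which real homotopy types of six-dimensional nilmanifolds contain a manifold satisfying the condition in degree one.
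\end{abstract}

\maketitle

\section{Introduction}

Conditions on the bicomplex of forms of a compact complex manifold $M$ can restrict its homotopy type. The basic instance is the theorem of Deligne, Griffiths, Morgan and Sullivan that the $dd^c$-condition implies formality \cite{DGMS}. Stelzig and Wilson \cite{SW} introduced the weaker $dd^c+3$-condition, and found that a version of it in low degrees still has homotopical consequences. Write $H^k=H^k(M;\CC)$. They call $M$ \emph{$j$-controlled} if $H^l(\Ke d^c)\to H^l$ is an isomorphism for $l\leq j$, and $H^{j+1}(\Ke d^c)\to H^{j+1}\oplus H^{j+1}_{d^c}$ is injective. By their main theorem \cite[Thm.~6.18]{SW}, a $j$-controlled manifold with $\langle H^{\leq j}\rangle\cap H^{j+1}=0$ satisfies
\begin{equation}\label{eq:SW}
r_j^k-d_j^k\leq \ell_k\qquad\text{for all }k>j.
\end{equation}
Here $\langle H^{\leq j}\rangle$ is the subalgebra generated in degrees at most $j$, and $d_j^k$ is its dimension in degree $k$. The number $r_j^k$ is the rank of $H^k(\cM^j)\to H^k$ for the $j$-minimal model $\cM^j$, and $\ell_k$ is the dimension of the kernel of $H^k(\Ke d^c)\to H^k$.

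In top degree, \eqref{eq:SW} is the obstruction theorem stated in the introduction of \cite{SW}. Its first application is to the standard filiform nilmanifolds $F_{2n}$, whose structure equations are
\[
d\eta^1=d\eta^2=0,\qquad d\eta^k=\eta^1\eta^{k-1}\quad(3\leq k\leq 2n).
\]
For $n\geq 2$ these have no $1$-controlled complex structure. This leaves three questions:
\begin{enumerate}
\item What is the best inequality of the form \eqref{eq:SW}, and which hypotheses does it need?
\item Does an obstruction require the $j$-minimal model to see classes in or near the top degree?
\item For $F_{2n}$ with $n\geq3$, can the $dd^c$-type hypothesis be dropped altogether? Whether these manifolds are complex is recorded as open in \cite{SW}.
\end{enumerate}
In this paper we answer all three.

\subsection*{A sharp inequality}
To every class in the image of $H^k(\cM^j)$ we attach a homotopy invariant, its \emph{depth} (Definition \ref{defn:depth}). The classes of depth zero are those in $\langle H^{\leq j}\rangle$. An $(s+2)$-fold Massey product with defining system in degrees $1,\dots,j$ has depth at most $s$. Let
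\[
s_1\leq\dots\leq s_r,\qquad r=r_j^k,
\]
be the depths of a basis adapted to the resulting filtration. Exactly $r_j^k-d_j^k$ of them are positive.

On the analytic side, the Hodge filtration and its conjugate define the filtration $F^w_{tot}=\sum_{p+q=w}F^p\cap\bar F^q$ of $H^k$. Write its jumps, with multiplicity, as $k+m_1\geq\dots\geq k+m_{b_k}$. The odd zigzags that contribute to $H^k$ have lengths $2|m_i|+1$.

\begin{thmintro}\label{thm:main}
Let $M$ be a compact complex manifold and let $j\geq1$. Assume that
\begin{enumerate}
\item $H^l(\Ke d^c)\to H^l\oplus H^l_{d^c}$ is injective for $l\leq j+1$,
\item $H^l(\Ke d^c)\to H^l$ is surjective for $l\leq j$,
\item $\langle H^{<l}\rangle\cap F_{tot}^{l+1}H^l=0$ for $l\leq j+1$.
\end{enumerate}
Then in every degree $k$, and for every $1\leq i\leq r=r_j^k$,
\[
s_1+\dots+s_i\ \leq\ m_r+m_{r-1}+\dots+m_{r-i+1}.
\]
\end{thmintro}

Condition (1) is the $dd^c+3$-condition in degrees at most $j+1$. The hypotheses of \eqref{eq:SW} imply (1)--(3). In Theorem \ref{thm:main}, however, the low degree cohomology need not be pure, and the products into degree $j+1$ need not vanish.

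\begin{corintro}\label{cor:main}
Under the hypotheses of Theorem \ref{thm:main}:
\begin{enumerate}
\item $r_j^k-d_j^k\leq s_1+\dots+s_r\leq\ell_k$.
\item $r_j^k-d_j^k$ is at most the number of positive $m_i$.
\item If $\langle H^{\leq j}\rangle\cap H^{j+1}=0$, every class in the image of $H^{j+1}(\cM^j)$ has depth at most one.
\end{enumerate}
\end{corintro}

The last item is an obstruction that involves only degrees at most $j+1$. It excludes $j$-controlled structures on manifolds where \eqref{eq:SW} does not (Example \ref{ex:new}). The bound by $\ell_k$ is now attained, at arbitrarily large depth:

\begin{thmintro}\label{thm:sharp}
For every $s\geq1$ there is a $4$-controlled compact complex manifold with $\langle H^{\leq4}\rangle\cap H^5=0$ which, in degree $k=3s+2$, has a class of depth $s$ and satisfies $s_1+\dots+s_r=\ell_k$.
\end{thmintro}

For $s\geq2$ the inequality \eqref{eq:SW} is strict on these manifolds. Moreover, none of the three hypotheses of Theorem \ref{thm:main} can be omitted (Example \ref{ex:hyp}).

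The proof of Theorem \ref{thm:main} adapts Morgan's construction of mixed Hodge structures on minimal models \cite{Mo}. The difference is that the forms on $M$ come with no weight filtration, so one has to be chosen on cohomology as the construction proceeds. For compact complex surfaces, Cirici \cite{Ci} recently used weights on an explicit model to bound the length of Massey products.

\subsection*{The obstruction in degree one}
For $j=1$, positivity gives much more.

\begin{thmintro}\label{thm:one}
Let $M$ be a compact complex manifold with $b_1=2h^{0,1}$, for instance a $1$-controlled one. Then there is a linear map $\kappa:H^2(M;\R)\to\R$ such that $\kappa(a\cup b)$ is a symplectic form on $H^1(M;\R)$.
\end{thmintro}

Thus the hypotheses of \eqref{eq:SW} with $j=1$ already force $b_1=0$, with no assumption on the fundamental class. The ingredients of the short proof are known. The relation between $b_1=2h^{0,1}$ and the $\del\delb$-lemma for $(1,1)$-forms goes back to Gauduchon \cite{Ga}, see also \cite{PU}. The positivity argument is familiar for surfaces, cf.\ \cite[\S3]{Ci}.

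\subsection*{Complex structures on torus bundles}
The answer to the third question is no. By an \emph{oriented affine $T^{2r}$-bundle} we mean a smooth bundle with fibre $T^{2r}=\R^{2r}/\Z^{2r}$ and structure group $T^{2r}\rtimes SL_{2r}(\Z)$.

\begin{thmintro}\label{thm:torus}
Let $C$ be a compact Riemann surface, and let $M\to C$ be an oriented affine $T^{2r}$-bundle with $r\geq2$. Then $M$ has a complex structure for which the projection is holomorphic and the fibres are complex tori.
\end{thmintro}

\begin{corintro}\label{cor:fili}
For every $n\geq3$ and every choice of lattice, the filiform nilmanifold $F_{2n}$ admits a complex structure with pure $H^1$.
\end{corintro}

\begin{corintro}\label{cor:six}
Every six-dimensional nilmanifold whose Lie algebra $\fg$ has abelian commutator ideal $[\fg,\fg]$ admits a complex structure.
\end{corintro}

The bounds $r\geq2$ and $n\geq3$ are optimal, since $F_4$ is not complex \cite[Ex.~6.21]{SW}. No $F_{2n}$ with $n\geq2$ has a left-invariant complex structure \cite{GR}, and we know of no earlier example of a nilmanifold with a complex structure but no left-invariant one. Corollary \ref{cor:six} covers $32$ of the $34$ real nilpotent Lie algebras of dimension six, whereas $18$ have an invariant complex structure \cite{Sal}.

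For trivial bundles, non-K\"ahler structures of this kind are due to Blanchard, Calabi and Sommese; see Catanese's account and generalization \cite[\S7]{Cat}. They come from twistor lines in the period domain of complex tori, which are studied in \cite{BI}. We reach arbitrary monodromy by inserting many small twistor lines into a smooth period map. The idea of correcting a map by many small rational curves is that of Donaldson \cite{Do} and Gournay \cite{Go}, after Taubes. Here it can be carried out with the Cauchy transform alone. The recent complex structures on $S^6$, see \cite{En}, also use torus fibrations over a curve, but with singular fibres and explicit periods.

\subsection*{Nilmanifolds of dimension six}
In dimension six the obstructions and the constructions match.

\begin{thmintro}\label{thm:six}
Consider the real homotopy type of a six-dimensional nilmanifold with Lie algebra $\fg$.
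\begin{enumerate}
\item It contains a $1$-controlled compact complex manifold if and only if $b_1\in\{4,6\}$ and $[\fg,\fg]$ is central.
\item It contains a compact complex manifold with pure $H^1$ if and only if either the condition in (1) holds, or $b_1=2$ and $[\fg,\fg]$ is abelian.
\end{enumerate}
\end{thmintro}

We do not decide whether the nilmanifolds omitted from Corollary \ref{cor:six} have a complex structure with impure $H^1$. Nor do we decide whether $F_{2n}$ has a $dd^c+3$-structure with impure $H^1$.

\tableofcontents

\section{Preliminaries}

Manifolds are compact and connected unless they occur as fibres or open subsets. We write $\cA=\cA(M)$ for the complex-valued forms.

Let $U$ be a finite-dimensional vector space with two finite descending filtrations $F$ and $\bar F$. Choose any complements $U^{p,q}$ to $F^{p+1}\cap\bar F^q+F^p\cap\bar F^{q+1}$ in $F^p\cap\bar F^q$. Then $U=\bigoplus U^{p,q}$, and $F^a$, $\bar F^b$, $F^w_{tot}$ are the sums over $p\geq a$, $q\geq b$, $p+q\geq w$, respectively. We call this a \emph{splitting}, and put
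\[
\deg U=\sum_{p,q}(p+q)\dim U^{p,q}=\sum_p p\dim\gr_F^pU+\sum_q q\dim\gr^q_{\bar F}U.
\]
By the second expression, $\deg U=\deg U'+\deg U/U'$ for every subspace $U'$, with the induced filtrations. By the first, $\deg U\geq w\dim U$ if $U=F^w_{tot}U$.

The bicomplex $\cA$ is a direct sum of squares and zigzags \cite{KQ,St}. The odd zigzags contributing to $H^k$ correspond to the numbers $m_i=m_i^k$ of the introduction. The outermost arrows are outgoing if $m_i>0$ and incoming if $m_i<0$. The group $H^k$ is \emph{pure} if all $m_i^k$ vanish. Even zigzags correspond to differentials in the Fr\"olicher spectral sequence and its conjugate. On all other indecomposables, $d$ is strict for $F$ and $\bar F$. The tables in \cite[Figures 1 and 3]{SW} therefore give the following.

\begin{lem}\label{lem:dict}
Let $M$ be a compact complex manifold.
\begin{enumerate}
\item If $H^l(\Ke d^c)\to H^l\oplus H^l_{d^c}$ is injective, then every zigzag occupying the degrees $l-1$ and $l$ has length three. In particular $d:\cA^{l-1}\to\cA^l$ is strict for $F$ and $\bar F$, and all $m_i^l\leq1$.
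\item $H^l(\Ke d^c)\to H^l$ is surjective if and only if all $m_i^l\geq0$.
\item $\ell_k\geq\sum_i\max(m^k_i,0)$, with equality if there are no even zigzags.
\end{enumerate}
\end{lem}

By \cite[Lemma 6.11]{SW}, $M$ is $j$-controlled if and only if $H^l$ is pure and $b_l=\sum_{p+q=l}h^{p,q}$ for $l\leq j$, and all $m_i^{j+1}\leq1$. In particular, the hypotheses of \eqref{eq:SW} imply those of Theorem \ref{thm:main}.

A \emph{mixed Hodge structure} will mean a complex vector space $U$ with an exhaustive ascending filtration $W$ and descending filtrations $F,\bar F$, such that $W_{-1}=0$, $F^0=\bar F^0=U$, and
\[
\gr^W_wU=F^p\gr^W_wU\oplus\bar F^{w+1-p}\gr^W_wU\qquad\text{for all }p,w.
\]
We require neither a real structure nor finite dimension. All three filtrations are finite on each $W_w$, so \cite[1.2.10, 1.2.11]{De} applies. Thus these objects form an abelian category, and morphisms are strict. There is a functorial bigrading that splits $W$ and $F$, and another that splits $W$ and $\bar F$.

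A \emph{$j$-equivalence} is a map of cdga's that is bijective on $H^{\leq j}$ and injective on $H^{j+1}$. A \emph{$j$-minimal model} of $A$ is a $j$-equivalence $\cM^j\to A$ from a minimal cdga generated in degrees at most $j$. Maps from a Sullivan algebra generated in degrees at most $j$ lift, up to homotopy, through every $j$-equivalence \cite{GM}.

\section{Depth and zigzags}

\subsection{The depth of a cohomology class}
Let $A$ be a cdga over $\CC$ with $H^0(A)=\CC$, and fix $j\geq1$.

\begin{defn}\label{defn:depth}
A \emph{$j$-system} in $A$ is a map of cdga's $\cN=\Lambda(V_0\oplus V_1\oplus\cdots)\to A$, where each $V_i$ lies in degrees $1,\dots,j$ and $dV_i\subseteq\cN_{\leq i-1}$. Here $\cN_{\leq s}$ is the span of the monomials whose lower indices add up to at most $s$. Let $R^k_s(A)\subseteq H^k(A)$ be the set of classes represented by the image of a cocycle in $\cN_{\leq s}$, for some $j$-system. The \emph{depth} of a class is the least $s\geq0$ for which it lies in $R^k_s(A)$.
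\end{defn}

\begin{lem}\label{lem:depth}
The $R^k_s(A)$ form an increasing sequence of subspaces, and a $j$-equivalence $A\to A'$ maps $R^k_s(A)$ onto $R^k_s(A')$. One has $R^k_0(A)=\langle H^{\leq j}(A)\rangle\cap H^k(A)$, and $\bigcup_sR^k_s(A)$ is the image of $H^k(\cM^j)$.
\end{lem}

\begin{proof}
The tensor product of two $j$-systems is a $j$-system, so $R^k_s$ is a subspace. Each $\cN$ is a Sullivan algebra generated in degrees at most $j$, so $j$-systems lift through $j$-equivalences up to homotopy. The description of $R^k_0$ holds because $\cN_{\leq0}=\Lambda V_0$ and $dV_0=0$. Finally, $\cM^j$ is itself a $j$-system: go through its well-ordered generators, and give each one a large enough lower index.
\end{proof}

Hence the numbers $s_i$, defined by $\#\{i:s_i\leq s\}=\dim R^k_s(\cA)$, depend only on the real homotopy type of $M$. The next lemma bounds them from below in examples.

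\begin{lem}\label{lem:weights}
Suppose that $A$ has a second multiplicative grading, by weight, which is preserved by $d$. If $H^l(A)$ has weights at most $l$ for all $l\leq j$, then $R^k_s(A)$ lies in weights at most $k+s$.
\end{lem}

\begin{proof}
Let $f:\cN\to A$ be a $j$-system. We change $f$ by a homotopy, for $i=0,\dots,s$ in turn, so that it sends $V_i^l$ into weights at most $l+i$. Suppose this holds for smaller indices, and let $v$ run through a basis of $V_i^l$. Write $f(v)=a+b$, where $a$ collects the weights at most $l+i$. Since $f(dv)$ has weights at most $(l+1)+(i-1)$, the element $b$ is closed. It is then exact, by hypothesis. So $v\mapsto a$ defines a homotopic map on $\Lambda V_{\leq i}$, and the homotopy extends to $\cN$. In the end, $f(\cN^k_{\leq s})$ has weights at most $k+s$.
\end{proof}

\subsection{A mixed Hodge structure on the $j$-minimal model}
In this subsection $M$ satisfies the hypotheses (1)--(3) of Theorem \ref{thm:main}.

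\begin{defn}
A \emph{Hodge model} is a minimal cdga $\cM$ with multiplicative filtrations $W,F,\bar F$ preserved by $d$, together with two maps $\rho,\rho':\cM\to\cA$ and a homotopy between them, such that:
\begin{enumerate}
\item[(a)] each graded piece of $\cM$ is a mixed Hodge structure;
\item[(b)] $\cM$ has free generators $v$ with weights $w(v)\geq|v|$, and $W_w$ is spanned by the monomials of total weight at most $w$;
\item[(c)] $\rho$ preserves $F$, and $\rho'$ preserves $\bar F$.
\end{enumerate}
\end{defn}

In a Hodge model, $H^l(\cM)$ is a mixed Hodge structure with $W_{l-1}=0$. The map $\phi=H(\rho)=H(\rho')$ preserves both $F$ and $\bar F$.

\begin{lem}\label{lem:split}
Let $1\leq l\leq j+1$, and let $\cM$ be a Hodge model generated in degrees less than $l$. There is a splitting $H^l=\bigoplus U^{p,q}$ such that, with $W_wH^l=\bigoplus_{p+q\leq w}U^{p,q}$, the map $\phi:H^l(\cM)\to H^l$ is a morphism of mixed Hodge structures.
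\end{lem}

\begin{proof}
By (b), a generator with $w(v)=|v|$ is closed, and the elements of $W_l$ of degree $l$ are polynomials in such generators. Hence $\phi(W_lH^l(\cM))\subseteq\langle H^{<l}\rangle$. By (3), this image meets $F^{l+1}_{tot}H^l$ trivially.

Now $W_lH^l(\cM)$ is pure of weight $l$. The image of its $(p,q)$-component lies in $F^p\cap\bar F^q$, and meets $F^{p+1}\cap\bar F^q+F^p\cap\bar F^{q+1}$ trivially. So we may choose $U^{p,q}$ to contain it, and then $\phi$ preserves $W_l$. It preserves the other steps of $W$ because $W_{l-1}H^l(\cM)=0$, while $W_{l+1}H^l=H^l$ by (1) and Lemma \ref{lem:dict}.
\end{proof}

\begin{prop}\label{prop:model}
There is a Hodge model for which $\rho$ is a $j$-minimal model.
\end{prop}

\begin{proof}
We start from $\cM=\CC$. Suppose that $1\leq l\leq j$, and that the Hodge model $\cM$ is an $(l-1)$-minimal model. We enlarge it to an $l$-minimal model.

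\textbf{(Closed generators)} Choose a splitting of $H^l$ as in Lemma \ref{lem:split}. By (1) and (2), only the weights $l$ and $l+1$ occur. The image of $\phi$ is a mixed Hodge substructure, hence a bigraded subspace. Let $U$ be a bigraded complement. Replace $\cM$ by $\cM\otimes\Lambda U$, with $dU=0$ and the tensor product filtrations. For a basis vector of type $(p,q)$, let $\rho$ pick a representative in $F^p\cA$, and let $\rho'$ pick one in $\bar F^q\cA$. These are cohomologous, so the homotopy extends. We obtain a Hodge model, generated in degrees at most $l$, such that
\begin{equation}\label{eq:stage}
\phi\text{ is bijective in degrees at most }l,\qquad H^l(\cM)=W_{l+1}H^l(\cM).
\end{equation}

\textbf{(Killing the kernel)} Let $\cM$ be any such model, and let $K$ be the kernel of $\phi$ on $H^{l+1}(\cM)$. By Lemma \ref{lem:split} in degree $l+1$, it is a mixed Hodge structure, and $W_lK=0$. The two functorial bigradings give linear choices of representing cocycles $z,z':K\to\cM$, where $z$ preserves $W$ and $F$, and $z'$ preserves $W$ and $\bar F$. By strictness, $z'-z=d\circ b$ for a linear map $b:K\to\cM$ preserving $W$. By Lemma \ref{lem:dict}(1), there are linear maps $a,a':K\to\cA^l$, preserving $F$ and $\bar F$ respectively, with $da=\rho z$ and $da'=\rho'z'$.

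Place $K$ in degree $l$, and put $\cN=\cM\otimes\Lambda K$ with $dv=z(v)$. Extend the homotopy $h:\cM\to\cA[t,dt]$ by
\[
h(v)=a(v)+\int_0^th(z(v)).
\]
Its ends extend $\rho$ and $\rho'$ to $\cN$, with $\rho(v)=a(v)$. The form $a'(v)-\rho'(v+b(v))$ is closed. By \eqref{eq:stage} it equals $\rho'(c(v))+de(v)$, where $c(v)\in W_{l+1}\cM$ is a cocycle, $e(v)\in\cA^{l-1}$, and both are linear in $v$. We add $d(te(v))$ to $h(v)$. After this change, the elements $v'=v+b(v)+c(v)$ satisfy
\[
dv'=z'(v),\qquad\rho'(v')=a'(v).
\]

The $v'$ form a second copy $K'$ of $K$, and $\cN=\cM\otimes\Lambda K=\cM\otimes\Lambda K'$. Let $F$ be the tensor product filtration for the first decomposition, and $\bar F$ the one for the second. The map $c$ preserves $W$ because $W_lK=0$, so both decompositions define the same filtration $W$. By construction, $d$ preserves all three filtrations, and (b) and (c) hold.

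To check (a), filter $\cN$ by $G_i=\cM\otimes\Lambda^{\leq i}K=\cM\otimes\Lambda^{\leq i}K'$. The first decomposition splits $G$ compatibly with $W$ and $F$, and the second splits it compatibly with $W$ and $\bar F$. The associated graded is the tensor product mixed Hodge structure $\cM\otimes\Lambda K$. Hence the map
\[
F^p\gr_w^W\cN\oplus\bar F^{w+1-p}\gr_w^W\cN\longrightarrow\gr^W_w\cN
\]
is bijective on $\gr^G$. It is therefore bijective, as $G$ is finite in each degree.

So $\cN$ is a Hodge model containing $\cM$ as a mixed Hodge substructure, and it again satisfies \eqref{eq:stage}. We repeat this step and take the union, which is an $l$-minimal model.
\end{proof}

\subsection{Main result and applications}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cM$ be as in Proposition \ref{prop:model}. Give each generator $v$ the lower index $w(v)-|v|\geq0$. Since $d$ preserves $W$ and raises the degree by one, $\rho$ becomes a $j$-system. Therefore
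\begin{equation}\label{eq:WR}
\phi\bigl(W_{k+s}H^k(\cM)\bigr)\subseteq R^k_s(\cA).
\end{equation}

Give $R=\phi(H^k(\cM))$ the filtrations $F,\bar F$ induced from $H^k$. Split it into bigraded lines of total weights $k+\mu_1\geq\dots\geq k+\mu_r$. Since $F^w_{tot}R\subseteq F^w_{tot}H^k$ for all $w$, we have $\mu_\nu\leq m_\nu$ for all $\nu$. Let $P$ be the quotient of $R$ by the first $r-i$ lines. Then $\dim P=i$, and
\[
\deg P-ik=\mu_r+\dots+\mu_{r-i+1}\leq m_r+\dots+m_{r-i+1}.
\]

Let $P_s\subseteq P$ be the image of $W_{k+s}H^k(\cM)$, so that $P_{-1}=0$. The surjection $\gr^W_{k+s}H^k(\cM)\to P_s/P_{s-1}$ preserves $F$ and $\bar F$, and its source is pure of weight $k+s$. So $F_{tot}^{k+s}$ is the whole target, and $\deg(P_s/P_{s-1})\geq(k+s)\dim(P_s/P_{s-1})$. Summing over $s$ and using \eqref{eq:WR}, we get
\[
\deg P-ik\ \geq\ \sum_{s\geq0}(i-\dim P_s)\ \geq\ \sum_{s\geq0}\max\bigl(0,\,i-\dim R^k_s(\cA)\bigr)=s_1+\dots+s_i.\qedhere
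\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (1), take $i=r$ and apply Lemma \ref{lem:dict}(3). For (2), suppose $d_j^k<r$ and take $i=d_j^k+1$. The left side is positive. Hence so is the largest term on the right, which is $m_{r-d_j^k}$. For (3), in degree $j+1$ all $s_\nu\geq1$ and all $m_\nu\leq1$. The case $i=r$ then forces $s_\nu=1$ for all $\nu$.
\end{proof}

\begin{ex}[An obstruction in low degrees]\label{ex:new}
Let $X=(S^2\vee S^2)\cup e^7$, where the cell is attached by the Whitehead product $[a,[a,[a,[a,b]]]]$. Take $j=6$. The attaching map has infinite order, so the generator $x$ of $H^7(X)$ vanishes on $\pi_7(X)$. It therefore comes from $\cM^6$. The Lie model of $X$ is free on $a,b,e$ with $\del e=\operatorname{ad}_a^4b$. It is graded by the weights $2,2,10$, and so is its cochain algebra. By Lemma \ref{lem:weights}, $x$ has depth at least three.

Take the boundary of a regular neighbourhood of $X$ in $\R^{19}$, and let $M$ be its connected sum with two copies of $S^9\times S^9$. Then $M$ is simply connected and stably parallelizable, with $\chi(M)=0$. So it is parallelizable, and in particular almost complex. The natural map $M\to X$ is bijective on $H^{\leq8}$. By Lemma \ref{lem:depth} and Corollary \ref{cor:main}(3), the real homotopy type of $M$ contains no $6$-controlled complex manifold. By contrast, \eqref{eq:SW} only asks that $\ell_7\geq1$, which one zigzag of length three would provide.
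\end{ex}

\begin{ex}[Each hypothesis is needed]\label{ex:hyp}
Take $j=1$ and $k=2n$. On a $2n$-dimensional nilmanifold other than a torus, the top class has finite positive depth, while $m_1=0$ for every complex structure. So the conclusion of Theorem \ref{thm:main} fails on any complex manifold of this homotopy type.

The structures of Corollary \ref{cor:fili} satisfy (2) and (3), since $H^1$ is pure and $H^1\cup H^1=0$. A primary Kodaira surface satisfies (1) and (3), since it is $dd^c+3$ with pure $H^2$ \cite[\S4.1]{SW}. The $1$-controlled deformations of the Iwasawa manifold in \cite[Ex.~6.24]{SW} satisfy (1) and (2).
\end{ex}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix $s$ and $k=3s+2$, and let $i$ run through $0,\dots,s$. ``Low degrees'' will mean degrees at most $k+1$.

\textbf{(A projective base)} Take $N$ large and general quadrics $t_i$ on $\PP^N$. Let $\beta$ be the hyperplane class. Consider the conic bundles
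\[
B_i=\{uv=t_iw^2\}\subset\PP(\cO(1)\oplus\cO(1)\oplus\cO).
\]
The involution $\sigma_i$ exchanging $u$ and $v$ swaps the disjoint sections $X_i^+=\{u=w=0\}$ and $X_i^-=\{v=w=0\}$. Both sections have normal bundle $\cO(-1)$. So the classes $\alpha_i=[X_i^+]+[X_i^-]$ and $c_i=[X_i^+]-[X_i^-]$ satisfy
\[
c_i^2=-\beta\alpha_i,\qquad c_i\alpha_i=-\beta c_i.
\]

The fibre product $B$ of the $B_i$ over $\PP^N$ is smooth. Projection to $[v:w]$ presents $B_i$ as the blow-up of a $\PP^1$-bundle along $\{v=t_i=0\}$, with exceptional class $\beta+c_i$. Apply the projective bundle and blow-up formulas to one factor at a time, and the Lefschetz theorem to the intersections of the quadrics. This shows that in low degrees $H(B)$ is the tensor product, over $\CC[\beta]$, of the free modules with bases $1,\alpha_i,c_i$.

The $\sigma_i$ generate a group $G=(\Z/2)^{s+1}$. By \cite{Se}, there is a smooth complete intersection $Z$ of large dimension on which $G$ acts freely. In low degrees $H(Z)=\CC[h]$, with trivial action.

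\textbf{(The manifold and its model)} Let $L_i=\cO(X_i^+-X_i^-)$. The involution $\sigma_i$ exchanges $\cO(X_i^+)$ and $\cO(X_i^-)$. So it lifts to an involution of the $\CC^*$-bundle $L_i^\times$ which inverts the $\CC^*$-action. Let $Y$ be the fibre product over $\PP^N$ of the manifolds $L_i^\times/2^{\Z}$. It is a principal holomorphic torus bundle over $B$. We put
\[
M=(Y\times Z)/G.
\]

Choose Hermitian metrics on $\cO(X_i^\pm)$ that are exchanged by $\sigma_i$, and let $\varphi_i$ be the logarithm of the norm on $L_i^\times$. Put $\theta_i=d\varphi_i$. Let $\vartheta_i$ be the constant multiple of $\del\varphi_i$ for which $d\vartheta_i=\delb\vartheta_i$ is the Chern form of $L_i$. Both $\theta_i$ and $\vartheta_i$ change sign under $\sigma_i$.

By the Leray and Borel spectral sequences \cite{Bo}, the subalgebra generated by $\cA(B\times Z)$ and these forms computes the de Rham and the Dolbeault cohomology of $Y\times Z$. For the latter we use the generator $\delb\varphi_i$ in place of $\theta_i$. On the K\"ahler manifold $B\times Z$, the maps $\cA\leftarrow\Ke\del\to H$ are $G$-equivariant quasi-isomorphisms for both $d$ and $\delb$ \cite{DGMS}, and the Chern forms lie in $\Ke\del$. So the single cdga
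\[
\cC=\bigl(H(B\times Z)\otimes\Lambda(\theta_i,\vartheta_i)_i\bigr)^G,\qquad d\theta_i=0,\quad d\vartheta_i=c_i,
\]
is a model for both $(\cA(M),d)$ and $(\cA(M),\delb)$. In particular the Fr\"olicher spectral sequence of $M$ degenerates. Give $H^{p,q}(B\times Z)$, $\vartheta_i$ and $\theta_i$ the weights $2p$, $2$ and $0$. Then $h^{p,l-p}(M)$ is the dimension of the weight $2p$ part of $H^l(\cC)$.

\textbf{(The computation)} In low degrees, $\cC$ is the tensor product over $\CC[\beta,h]$ of the free modules with bases
\[
1,\qquad\alpha_i,\qquad y_i=c_i\vartheta_i,\qquad\xi_i=(\alpha_i+\beta)\vartheta_i\theta_i,\qquad\vartheta_i\theta_i,\qquad c_i\theta_i.
\]
The only nonzero differentials of these are $dy_i=-\beta\alpha_i$ and $d(\vartheta_i\theta_i)=c_i\theta_i$. The last two basis elements span a contractible summand, which we discard. What remains is spanned by the monomials in $\beta,h,\alpha_i,\xi_i,y_i$ in which each index $i$ occurs at most once.

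This complex is also a subcomplex of the free cdga on these symbols. That cdga is a $4$-system if we give the $y_i$ lower index one and the other symbols lower index zero. The weight of a monomial exceeds its degree by the number of factors $y_i$. Hence a class of degree $k$ and weight $w$ has depth at most $w-k$, and $r_4^k=b_k$.

We read off that $H^1=H^3=0$, and that $H^2$, $H^4$, $H^5$ are concentrated in the weights $2$, $4$, $6$. So $H^2$ and $H^4$ are pure, and all $m^5_\nu=1$. Thus $M$ is $4$-controlled, and $\langle H^{\leq4}\rangle\cap H^5=0$. Lemma \ref{lem:weights} now shows that the depth filtration on $H^k$ is the filtration by weight minus degree. Therefore
\[
s_1+\dots+s_r=\sum_p(2p-k)h^{p,k-p}=\deg H^k-kb_k=m_1+\dots+m_{b_k}.
\]
Theorem \ref{thm:main} gives $m_{b_k}\geq s_1\geq0$. So the last sum equals $\ell_k$, by Lemma \ref{lem:dict}(3).

Finally, $\beta^{-1}d(y_0\cdots y_s)$ is a cocycle of degree $k$ and weight $k+s$. It is not exact, since the coboundaries in the remaining complex are divisible by $\beta$. Its class has depth $s$.
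\end{proof}

\section{The obstruction in degree one}

\begin{proof}[Proof of Theorem \ref{thm:one}]
If $M$ is $1$-controlled, then $b_1=h^{1,0}+h^{0,1}$ and $H^1$ is pure, so $b_1=2h^{0,1}$. From now on we assume only this equality.

The map $H^1(M;\R)\to H^{0,1}_{\delb}$, $[\theta]\mapsto[\theta^{0,1}]$, is injective. Indeed, if $\theta^{0,1}=\delb f$, then $0=d\theta=\del\delb(f-\bar f)$. So $\operatorname{Im}f$ is constant and $\theta=d\operatorname{Re}f$. By the hypothesis, the map is bijective.

Let $\gamma$ be a real $1$-form with $d\gamma$ of type $(1,1)$. Then $\gamma^{0,1}$ is $\delb$-closed, so $\gamma^{0,1}=\theta^{0,1}+\delb f$ with $\theta$ real and closed. Hence $d\gamma=\del\delb(f-\bar f)$. Taking real and imaginary parts, every exact $(1,1)$-form is $\del\delb$-exact. Applying this to $d\zeta$, for a $\delb$-closed $(0,1)$-form $\zeta$, shows that every class in $H^{0,1}_{\delb}$ has a $d$-closed representative. So every class in $H^1(M;\R)$ is $[\operatorname{Re}\alpha]$ for some $\alpha$ in the finite-dimensional space $\Omega$ of closed holomorphic $1$-forms.

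Fix a norm on $\Omega$. The convex hull of $\{[i\alpha\wedge\bar\alpha]:\|\alpha\|=1\}$ in $H^2(M;\R)$ is compact. If it contained zero, a nonzero semipositive $(1,1)$-form would equal $i\del\delb u$ for a real function $u$. This contradicts the maximum principle. So some linear form $\kappa$ is positive on this set. Since $i\alpha\wedge\bar\alpha=2\operatorname{Re}\alpha\wedge\operatorname{Im}\alpha$, the pairing $\kappa(a\cup b)$ is nondegenerate.
\end{proof}

For example, no connected sum of $F_{2n}$, $n\geq2$, with another closed manifold has the real homotopy type of a complex manifold with $b_1=2h^{0,1}$.

\section{Complex structures on torus bundles}

Theorem \ref{thm:torus} rests on the existence of holomorphic period maps with arbitrary monodromy.

\begin{prop}\label{prop:period}
Let $V$ be a flat oriented real vector bundle of rank $2r\geq4$ on a compact Riemann surface $C$. Then the flat bundle $E=V\otimes\CC$ has a holomorphic subbundle $S$ with $S\oplus\bar S=E$.
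\end{prop}

We will obtain $S$ as a graph over a smooth subbundle, by solving a nonlinear $\delb$-equation. The solution is allowed many simple poles with small residues. This keeps it small away from the poles. Near a pole, the graph stays close to a twistor line.

\subsection{Twistor directions}
Let $J_0$ be the standard complex structure on $\R^{2r}$, and let $E_0=\R^{2r}\otimes\CC=S_0\oplus\bar S_0$ be its eigenspace decomposition. Write $\Pi_0$ and $\bar\Pi_0=1-\Pi_0$ for the two projections. Let $\cD$ be the open subset of the Grassmannian of $r$-planes in $E_0$ defined by $S\cap\bar S=0$. Equivalently, $S$ contains no nonzero real vector. For $Z\in\End E_0$, let $S(Z)$ be the graph of $\bar\Pi_0Z:S_0\to\bar S_0$.

\begin{lem}\label{lem:twistor}
If $r\geq2$, there are a basis $A_1,\dots,A_N$ of $\End E_0$, a number $\eta>0$ and a compact set $\cK\subset\cD$ such that $S(tA_\nu+B)\in\cK$ for all $\nu$, all $t\in\CC$ and all $B\in\End E_0$ with $|B|\leq\eta$.
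\end{lem}

\begin{proof}
Call $A$ \emph{good} if the closure of $\{S(tA):t\in\CC\}$ in the Grassmannian lies in $\cD$. Every $A$ with $\bar\Pi_0A\Pi_0=0$ is good.

Given a basis $e_1,\dots,e_r$ of $S_0$, define $A:S_0\to\bar S_0$ by $e_1\mapsto\bar e_2$, $e_2\mapsto-\bar e_1$, and $e_a\mapsto0$ for $a>2$. Consider the symmetric bilinear form with $(e_a,e_b)=(\bar e_a,\bar e_b)=0$ and $(e_a,\bar e_b)=\delta_{ab}$. It is positive definite on real vectors, and each $S(tA)$ is isotropic for it. Isotropy is a closed condition, so $A$ is good. As the basis varies, these maps span a nonzero subspace of $S_0^*\otimes\bar S_0$ that is invariant under $GL(S_0)$. This representation is irreducible, so they span all of it.

We may therefore choose a basis of good elements. The lemma follows from the identity $S(tA+B)=(1+\bar\Pi_0B\Pi_0)S(tA)$ and compactness.
\end{proof}

\subsection{The $\delb$-equation with small poles}
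Since $GL^+_{2r}(\R)/GL_r(\CC)$ is simply connected, $V$ has a smooth fibrewise complex structure $J$. Fix metrics on $C$ and $V$. For each $x\in C$, choose a holomorphic coordinate $z_x$ centred at $x$, with image $\{|z|<3\}$. Over its domain, choose a flat trivialization of $V$ that takes $J_x$ to $J_0$. By compactness, we may take the coordinates uniformly bi-Lipschitz, and the trivializations and their inverses uniformly bounded.

Let $\eps>0$ be small. All implied constants below are independent of $\eps$ and of the index $i$. Choose a maximal set of points $x_i$ for which the discs $\{|z_i|\leq3\eps\}$ are disjoint, where $z_i=z_{x_i}$. By maximality, the discs $\{|z_i|<c\eps\}$ cover $C$, for a constant $c\geq3$. By comparing areas, a ball of radius $t\geq\eps$ contains $O(t^2/\eps^2)$ of the points $x_i$.

Put $D_i=\{|z_i|\leq2\eps\}$. Let $\zeta_1,\dots,\zeta_N$ be the $N$-th roots of unity, and let $\Sigma\subset C$ be the finite set of all points $z_i=\eps\zeta_\nu$. Let $\mathcal B$ be the Banach space of continuous $(0,1)$-forms on $C$ with values in $\End E$, with the supremum norm.

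\begin{lem}\label{lem:dbar}
Put $\delta=\eps\log(1/\eps)$. For small $\eps$ there is a linear map $P$, from $\mathcal B$ to the continuous sections of $\End E$ over $C\setminus\Sigma$, such that:
\begin{enumerate}
\item $\delb Pf=f$ on $C\setminus\Sigma$, in the sense of distributions.
\item $|Pf|=O(\delta)\|f\|$ outside the discs $D_i$.
\item On $D_i$, in the chosen trivialization,
\[
Pf=B_i-\sum_\nu\frac{c_{i\nu}A_\nu}{z_i-\eps\zeta_\nu},
\]
where the $c_{i\nu}$ are scalars of size $O(\eps^2)\|f\|$, and $B_i$ is continuous on $D_i$ with $|B_i|=O(\delta)\|f\|$.
\end{enumerate}
\end{lem}

\begin{proof}
We localize and cancel the leading Laurent coefficients, as in Vitushkin's scheme for rational approximation. Assume $\|f\|\leq1$. Let $\psi_i$ be a partition of unity subordinate to the discs $\{|z_i|<c\eps\}$, and write $\psi_if=g_i\,d\bar z_i$. Define scalars $c_{i\nu}=O(\eps^2)$ by $\frac1\pi\int g_i=\sum_\nu c_{i\nu}A_\nu$, where integrals are taken with respect to area. Put
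\[
u_i(z)=\frac1\pi\int\frac{g_i(w)}{z-w}\ -\ \sum_\nu\frac{c_{i\nu}A_\nu}{z-\eps\zeta_\nu}.
\]
Then $\delb u_i=\psi_if$ away from the poles. The integral is continuous and $O(\eps)$ everywhere, and the sum is $O(\eps)$ outside $D_i$. For $|w|\leq c\eps$ and $|z|\geq2c\eps$, we have $\frac1{z-w}=\frac1z+O(\eps/|z|^2)$. The terms in $1/z$ cancel, by the choice of the $c_{i\nu}$. Hence
\begin{equation}\label{eq:decay}
|u_i|=O(\eps^3/|z_i|^2)\qquad\text{outside }D_i.
\end{equation}

Fix a smooth function $\chi$ that equals one on $\{|z|\leq1\}$ and is supported in $\{|z|\leq2\}$. Put $P_0f=\sum_i\chi(z_i)u_i$. Consider a point $y\in C$ and an integer $a\geq1$. There are $O(4^a)$ indices with $2^a\eps<|z_i(y)|\leq2^{a+1}\eps$. By \eqref{eq:decay}, they contribute $O(\eps)$ in total to $P_0f(y)$. Only $O(\log(1/\eps))$ values of $a$ occur. So the terms with $y\notin D_i$ add up to $O(\delta)$, and $P_0$ satisfies (2) and (3).

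On $C\setminus\Sigma$ we have $\delb P_0f=f+Rf$, where $Rf=\sum_i u_i\,\delb\chi(z_i)$ lies in $\mathcal B$. This sum has $O(\eps^{-2})$ terms, each of size $O(\eps^3)$ by \eqref{eq:decay}. So $\|R\|=O(\eps)$, and $P=P_0(1+R)^{-1}$ has all three properties.
\end{proof}

\subsection{Construction of the complex structures}

\begin{proof}[Proof of Proposition \ref{prop:period}]
We first make $J$ constant on the discs. Fix a smooth function $\lambda:[0,3]\to[0,1]$ that vanishes near $[0,2]$ and equals one near $3$. On $\{|z_i|\leq3\eps\}$, in the flat trivialization, replace $J(z_i)$ by $J\bigl(\lambda(|z_i|/\eps)z_i\bigr)$. The new structure equals $J_0$ on each $D_i$. It and its first derivatives are bounded independently of $\eps$. Let $\Pi$ and $\bar\Pi=1-\Pi$ be the projections onto its eigenbundles, so that $\Pi=\Pi_0$ on $D_i$.

For a section $Z$ of $\End E$, the endomorphism $p=\Pi+\bar\Pi Z\Pi$ is a projection of rank $r$. Its image is a holomorphic subbundle if and only if $(1-p)(\delb p)p=0$. Define
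\[
Q(Z)=-(1-p)\bigl(\delb\Pi-(\delb\Pi)Z\Pi+\bar\Pi Z\,\delb\Pi\bigr)p.
\]
We have $(1-p)\bar\Pi=\bar\Pi$ and $\Pi p=\Pi$, as well as $\bar\Pi(1-p)=1-p$ and $p\Pi=p$. These identities give
\[
(1-p)(\delb p)p=\bar\Pi\bigl(\delb Z-Q(Z)\bigr)\Pi.
\]
So it suffices to solve $\delb Z=Q(Z)$.

The map $Q$ is fibrewise polynomial. Its coefficients are smooth, bounded independently of $\eps$, and zero on the discs $D_i$. So there is a constant $L$, independent of $\eps$, with
\[
|Q(Z)|\leq L\quad\text{and}\quad|Q(Z)-Q(Z')|\leq L|Z-Z'|\qquad\text{for }|Z|,|Z'|\leq1.
\]
For $f\in\mathcal B$, the form $Q(Pf)$ extends by zero over $\Sigma$ to an element of $\mathcal B$. By Lemma \ref{lem:dbar}(2), for small $\eps$ the map $f\mapsto Q(Pf)$ preserves the ball $\|f\|\leq L$ and has Lipschitz constant $O(\delta)$ on it. It therefore has a fixed point $f$. The section $Z=Pf$ solves $\delb Z=Q(Z)$ on $C\setminus\Sigma$, and is smooth there by elliptic regularity. Thus the image $S$ of $p$ is a holomorphic subbundle over $C\setminus\Sigma$.

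Outside the discs, $p+\bar p=1+O(\delta)$ is invertible, so $S\oplus\bar S=E$. At any point of $D_i$, all poles but the nearest lie at distance at least a fixed multiple of $\eps$. So Lemma \ref{lem:dbar}(3) gives $Z=tA_\nu+O(\delta)$ at each point of $D_i\setminus\Sigma$, for some $t$ and $\nu$ depending on the point. For small $\eps$, Lemma \ref{lem:twistor} then shows that $S=S(Z)$ takes values in $\cK$ on $D_i\setminus\Sigma$.

Finally, $f=0$ on $D_i$, so $Z$ is meromorphic in its interior. A meromorphic map from a disc to a Grassmannian is holomorphic. Hence $S$ extends across $\Sigma$, and its values there lie in the closed set $\cK\subset\cD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
The linear parts of the transition functions define a local system of lattices $V_\Z$ inside a flat oriented real bundle $V$. The manifold $M$ is a smooth torsor under $V/V_\Z$. Choose $S$ as in Proposition \ref{prop:period}. The isomorphism $V\to E/S$ makes $V$ a holomorphic vector bundle in which flat sections are holomorphic. So $V/V_\Z$ is a holomorphic family of complex tori.

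Take a good cover of $C$ by discs $U_a$, with smooth sections $\sigma_a$ of $M$. Lift $\sigma_a-\sigma_b$ to a smooth section $t_{ab}$ of $V$. The \v Cech coboundary of $(t_{ab})$ takes values in $V_\Z$, so $(\delb t_{ab})$ is a cocycle. By a partition of unity, $\delb t_{ab}=\gamma_a-\gamma_b$ for $V$-valued $(0,1)$-forms $\gamma_a$. Since $U_a$ has complex dimension one, we can solve $\delb v_a=\gamma_a$. The sections $\sigma_a-v_a$ then differ by holomorphic sections of $V/V_\Z$. So the identifications $M|_{U_a}\cong(V/V_\Z)|_{U_a}$ that they define have holomorphic transition maps.
\end{proof}

\subsection{Nilmanifolds}

\begin{proof}[Proof of Corollaries \ref{cor:fili} and \ref{cor:six}]
Let $\Gamma\backslash G$ be a nilmanifold of dimension $2n\geq6$. Suppose that $\fg$ has an abelian ideal $\fa$ of codimension two which is rational with respect to $\Gamma$, and put $A=\exp\fa$. A smooth section of $G\to G/A=\R^2$ identifies $G$ with $A\times\R^2$. The group $\Gamma$ then acts by maps that are affine on the fibres, with unipotent linear parts. So $\Gamma\backslash G$ is an oriented affine $T^{2n-2}$-bundle over $T^2$, and Theorem \ref{thm:torus} applies.

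For $F_{2n}$ we take $\fa=[\fg,\fg]$, which is rational for every lattice. Since $b_1=2$, all of $H^1$ is pulled back from the elliptic curve. It is therefore pure.

Now let $\dim\fg=6$ with $[\fg,\fg]$ abelian, and work over $\Q$. Let $\fa'$ be maximal among the abelian subspaces containing $[\fg,\fg]$. It is an ideal and is its own centralizer. So the abelian Lie algebra $\fg/\fa'$ acts faithfully and nilpotently on $\fa'$. If $\dim\fa'\leq3$, this embeds an abelian algebra of dimension at least three in the strictly upper triangular $3\times3$ matrices, which is impossible. Hence $\dim\fa'\geq4\geq\dim[\fg,\fg]$. Any four-dimensional subspace between $[\fg,\fg]$ and $\fa'$ serves as $\fa$.
\end{proof}

\section{Nilmanifolds of dimension six}

We use the list of six-dimensional real nilpotent Lie algebras in \cite{Sal}. Exactly two of them have non-abelian commutator ideal. They have $b_1=2$, and are given for $\epsilon\in\{0,1\}$ by $de^1=de^2=0$ and
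\begin{equation}\label{eq:two}
de^3=e^{12},\qquad de^4=e^{13},\qquad de^5=e^{14}+\epsilon e^{23},\qquad de^6=e^{34}+e^{52}.
\end{equation}
Exactly four have $b_1=4$ and central commutator ideal. They are distinguished by whether the wedge product on the plane $d\fg^*\subset\Lambda^2\R^4$ is definite, indefinite, of rank one, or zero.

We also use the semisimplicity theorem of Deligne and Schmid \cite[Thm.~7.25]{Sch}: a polarized variation of Hodge structure on a Zariski open subset of a compact complex manifold has completely reducible monodromy.

\begin{proof}[Proof of Theorem \ref{thm:six}]
\textbf{(Existence)} If $b_1=6$, take a complex torus. If $b_1=2$ and $[\fg,\fg]$ is abelian, the structure of Corollary \ref{cor:six} fibres over an elliptic curve, so its $H^1$ is pure.

For $b_1=4$, consider the invariant complex structures
\[
d\omega^1=d\omega^2=0,\qquad d\omega^3=\tau=\omega^1\omega^2+\sigma,\qquad\sigma=a\,\omega^1\bar\omega^2+b\,\bar\omega^1\omega^2,
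\]
with rational numbers $a\neq\pm b$. The wedge product on $\operatorname{Re}\tau,\operatorname{Im}\tau$ is diagonal, with entries proportional to $1-(a+b)^2$ and $1-(a-b)^2$. So all four algebras occur. These complex structures are rational, so invariant forms compute their Dolbeault cohomology \cite{CF}, and hence their zigzags. We find $h^{1,0}=h^{0,1}=2$, and $H^1$ is pure. Since $\sigma$ and $\bar\sigma$ are independent, no nonzero combination of $\tau$ and $\bar\tau$ has vanishing $(1,1)$-part. Hence $F^2H^2\cap\bar F^2H^2=0$, and the structure is $1$-controlled.

\textbf{(Reduction to monodromy)} If $b_1=2$, the cup product on $H^1$ vanishes, so Theorem \ref{thm:one} excludes $1$-controlled manifolds. It remains to prove necessity in (2). Let $M$ be a compact complex manifold with minimal model $\Lambda\fg^*$ and pure $H^1$. Then $b_1$ is even.

The Malcev Lie algebra of $\pi_1M$ is a rational form of $\fg$. So there are a nilmanifold $N$ with Lie algebra $\fg$ and a map $g:M\to N$ that is onto on $\pi_1$ and bijective on real cohomology. In particular $g$ has nonzero degree. Let $q:N\to T$ be the projection to the torus of dimension $b_1$. Its fibres $N_t$ are nilmanifolds with Lie algebra $\fn=[\fg,\fg]$.

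By purity, integrating closed holomorphic $1$-forms defines a holomorphic map $f$ from $M$ to a complex torus of real dimension $b_1$. We identify this torus with $T$ in such a way that $f$ is homotopic to $q\circ g$. After lifting the homotopy, we may assume $f=q\circ g$.

Let $U\subseteq T$ be the Zariski open set of regular values of $f$. For $t\in U$, the map $g_t:M_t\to N_t$ has the same degree as $g$, so it is injective on cohomology. Thus $R^iq_*\Q$ embeds in $R^if_*\Q$ over $U$. By Nomizu's theorem, the monodromy of $R^iq_*\R$ is the unipotent action obtained by exponentiating the action of $\fg$ on $H^i(\fn)$. Moreover, $\pi_1U\to\pi_1T$ is onto. The semisimplicity theorem therefore gives:
\begin{itemize}
\item[($*$)] If $R^if_*\Q|_U$ underlies a polarized variation of Hodge structure, then $\fg$ acts trivially on $H^i(\fn)$.
\end{itemize}
If $b_1=4$, the fibres $M_t$ are curves and $\fn$ is abelian. Then ($*$) with $i=1$ says that $\fn$ is central.

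\textbf{(The two remaining algebras)} Let $\fg$ be as in \eqref{eq:two}. Then $\fn^*$ has the basis $e^3,\dots,e^6$, and its only nonzero differential is $de^6=e^{34}$. The Massey product $\langle e^3,e^3,e^4\rangle$ is represented by $\pm e^{36}$. The class of $e^{45}$ annihilates the classes of $e^3$ and $e^4$, and has nonzero product with that of $e^{36}$. So the Massey product stays nontrivial under pullback by any map of nonzero degree.

Hence some component of the complex surface $M_t$ is not K\"ahler, and so has odd first Betti number. The components are permuted transitively by the monodromy, because $f^{-1}(U)$ is connected. So the same holds for all of them.

On a surface with odd first Betti number, $H^2$ has a Hodge decomposition and the intersection form is negative definite on $H^{1,1}_\R$ \cite[IV.2]{BHPV}. So the intersection form polarizes all of $H^2(M_t)$. As $h^{2,0}(M_t)$ is constant, $F^2$ and $F^1=(F^2)^\perp$ are holomorphic subbundles. Griffiths transversality holds because the derivative of a family of holomorphic $2$-forms has no $(0,2)$-part. Thus ($*$) applies with $i=2$. But the vector dual to $e^1$ sends $[e^{45}]$ to $\pm[e^{35}]\neq0$ in $H^2(\fn)$. This is a contradiction.
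\end{proof}

In particular, a complex structure on a nilmanifold of type \eqref{eq:two} cannot fibre over an elliptic curve. The method of Theorem \ref{thm:torus} therefore does not reach the last case.

\begin{ques}
Do the nilmanifolds with structure equations \eqref{eq:two} admit a complex structure?
\end{ques}

\end{document}
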